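# Subnormal operator tuples and covariant compound-system-type normal extensions related to Hermitian Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the compound-system-type normal extension that Hayashi and Sakaguchi constructed for $\mathfrak{su}(1,1)$ is generalized to every simple Lie algebra of Hermitian type. We determine exactly which irreducible unitary lowest-weight representations, scalar or vector-valued, have jointly subnormal creation operators. For all of them we construct an explicit extension, whose ancillary system consists of an $L^2$ space and $r$ qubits, where $r$ is the real rank. We then prove that an extension covariant under the whole group exists if and only if the representation belongs to the holomorphic discrete series. For $\mathfrak{su}(d,1)$ such an extension can be chosen minimal, with no qubit and with an ancillary system independent of the representation. Multimode squeezed states are treated as an example.

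## 1. Introduction

In quantum theory, the real and imaginary parts of a normal operator can be measured together. Those of a subnormal operator need not commute, but they can still be measured together through a normal extension. This idea goes back to Yuen and Lax [2]. Its standard example is heterodyne detection, where the extension acts on the given mode together with a second mode in the vacuum state.

Hayashi and Sakaguchi [1] called an extension of this form a *compound-system-type normal extension*. They considered the representation $\mathcal H_\lambda$ of $\mathfrak{su}(1,1)$ with lowest weight $\lambda$, its creation operator $a^*$, and the Cayley transform $A^*$ of $a^*$. They showed that these operators are subnormal exactly for $\lambda\ge1$. Their main result is an explicit extension of $A^*$, with the ancillary system $\mathbb C^2$ for $\lambda=1$ and $\mathcal H_{\lambda-1}\otimes\mathbb C^2$ for $\lambda>1$. It applies to several copies of a one-mode squeezed state. For $m$ modes one needs $\mathfrak{sp}(2m,\mathbb R)$, a tuple of creation operators, and vector-valued representations.

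We treat an arbitrary simple Lie algebra of Hermitian type. It has a rank $r$, a genus $p$ and a root multiplicity $\alpha$. In section 3 we attach to each lowest-weight representation a number $\lambda$ and an integer $q\in\{1,\dots,r\}$. In section 4 we prove that its creation operators are jointly subnormal if and only if

$$\lambda>p-1\qquad\text{or}\qquad \lambda=\lambda_j:=p-1-\tfrac{\alpha}{2}(j-1)\ \text{ for some } 1\le j\le q \tag{1}$$

(Theorem 8).

For scalar representations $q=r$, and this criterion is due to Bagchi and Misra [3] for matrix balls and to Arazy and Zhang [4] in general. The recent work of Kumar and Mal [5] also concerns scalar kernels. In the vector-valued case, norms given by boundary integrals were constructed by Inoue [6]; see also Knapp and Okamoto [7] and Rossi and Vergne [8]. Thus the sufficiency of (1) is essentially known. Its necessity for vector-valued representations is, to our knowledge, new. It bears on the description of homogeneous subnormal tuples discussed by Misra, Narayanan and Varughese [9].

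In section 5 we pass to concrete realizations. In section 6 we obtain the main results.

* Whenever (1) holds, there is an explicit compound-system-type normal extension with $r$ qubits. It is covariant under a triangular subgroup acting on the basic system alone (Theorem 12). For $\mathfrak{su}(1,1)$ it is the extension of [1].
* An extension covariant under the whole group exists if and only if $\lambda>p-1$ (Theorems 14 and 17). In rank one it can be chosen minimal and needs no qubit. This strengthens [1] for $\mathfrak{su}(1,1)$ itself.

Throughout, inner products are linear in the second argument, and a representation and its differential are denoted by the same letter.

## 2. Subnormal tuple and compound-system-type normal extension

In this section we adapt the definitions of [1] to tuples and add a symmetry condition. A *normal tuple* is a family $T_l=\int z_l\,E(dz)$, $1\le l\le d$, where $E$ is a spectral measure over $\mathbb C^d$.

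**Definition 1.** A tuple $S$ of densely defined operators on $\mathcal H$ is *subnormal* if there is a normal tuple $T$ on a space $\mathcal K\supset\mathcal H$ such that each $S_l$ is the restriction of $T_l$ to $\mathrm{dom}(T_l)\cap\mathcal H$. The *normal extension* $(\mathcal K,T)$ is *minimal* if the subspaces $E(B)\mathcal H$ span $\mathcal K$.

**Definition 2.** A triple $(\mathcal H',T,\psi)$, with $\psi\in\mathcal H'$ a unit vector, is a *compound-system-type normal extension* of $S$ if $(\mathcal H\otimes\mathcal H',T)$ is a normal extension under the embedding $f\mapsto f\otimes\psi$.

Let a group $G$ act on $\mathcal H$ by a unitary representation $\pi$, and also on a set carrying $E$. The triple is *$G$-covariant* if there is a unitary representation $\pi'$ on $\mathcal H'$ such that

$$\pi'(g)\psi=\psi,\qquad (\pi\otimes\pi')(g)\,E(B)\,(\pi\otimes\pi')(g)^*=E(gB).$$

**Remark 1.** Without covariance, existence alone is trivial: take $\mathcal H'=\mathcal K$ and exchange the two factors of $\mathcal H\otimes\mathcal H\subset\mathcal H\otimes\mathcal K$. Covariance requires that the measurement respect the symmetry of the compound system and that the ancillary state supply no reference frame.

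## 3. Irreducible unitary representations of Hermitian Lie algebras

Let $\mathfrak g$ be simple of Hermitian type and $G$ its simply connected group. Let $D\subset Z=\mathbb C^d$ be the associated bounded symmetric domain, realized as a circled convex set. The stabilizer $K$ of $0$ acts unitarily on $Z$, and its image contains the scalars $e^{i\theta}$. Integrals $\int_K dk$ are taken over this compact image. We write $K_{\mathbb C}$ for the simply connected group of $\mathfrak k_{\mathbb C}\subset\operatorname{End}Z$.

We use the following standard facts; see Loos [10] and Faraut and Korányi [11].

**(Z1)** $Z$ carries a Jordan triple product $\{x,y,z\}=(x\Box y)z$, symmetric in $x,z$ and antilinear in $y$. We have $(x\Box y)^*=y\Box x\in\mathfrak k_{\mathbb C}$, and $[B,x\Box y]=Bx\Box y-x\Box B^*y$ for $B\in\mathfrak k_{\mathbb C}$. As a space of vector fields, $\mathfrak g$ is the sum of $\mathfrak k$ and the fields
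$$\xi_v(z)=v-\tfrac12\{z,v,z\},\qquad \xi_v'(z)=-z\Box v\qquad(v\in Z).$$

**(Z2)** Let $c$ be a tripotent, i.e. $\{c,c,c\}=2c$. Then $H_c:=c\Box c$ has eigenspaces $Z_n(c)$ with eigenvalues $n=0,1,2$. We have $c\Box Z_0(c)=0$ and $\{c,Z_1(c),c\}=0$. Moreover $Z_2(c)=X_c\oplus iX_c$, where $X_c=\{x:\{c,x,c\}=2x\}$ is a Euclidean Jordan algebra, and $x\Box c=c\Box x$ for $x\in X_c$.

**(Z3)** $K$ is transitive on minimal tripotents. Fix a frame $e_1,\dots,e_r$ of orthogonal minimal tripotents. Every point of $Z$ is $k\sum s_le_l$ with $k\in K$ and $s_l\ge0$, and it lies in $\overline D$ if and only if all $s_l\le1$. Let $\alpha,\beta$ be the characteristic multiplicities, and put
$$p=2+\alpha(r-1)+\beta,\qquad c_j=e_1+\dots+e_j .$$
Each element of $X_{c_j}$ is a real combination of $j$ orthogonal minimal tripotents $e'$ with sum $c_j$. Each such $H_{e'}$ has trace $p$ on $Z$ and trace $2+\alpha(j-1)$ on $X_{c_j}$.

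**(Z4)** $\overline D$ is the disjoint union of the orbits $\mathcal O_j=Gc_j$, $0\le j\le r$, with $\mathcal O_0=D$. The tangent space of $\mathcal O_j$ at $c=c_j$ is $\mathcal T=iX_c\oplus Z_1(c)\oplus Z_0(c)$. The points of $\mathcal O_j$ are $k(c+\sum_{l>j}s_le_l)$ with $0\le s_l<1$. Up to a constant, its Euclidean volume is

$$\prod_{l>j}s_l^{2\beta+1}(1-s_l^2)^{\alpha j}\prod_{j<l<l'}|s_l^2-s_{l'}^2|^\alpha\;ds\,dk . \tag{2}$$

The weight in (2) is the product of those restricted roots that do not vanish identically on $s_1=\dots=s_j=1$.

Each $g\in G$ acts holomorphically near $\overline D$, and $g'(z)$ lifts to a cocycle $J(g,z)\in K_{\mathbb C}$. Let $(\tau,V)$ be an irreducible unitary representation of $K$, extended holomorphically to $K_{\mathbb C}$, and put

$$(\pi(g)^{-1}f)(z)=\tau(J(g,z))^{-1}f(gz). \tag{3}$$

Every irreducible unitary lowest-weight representation is given by (3), for some $\tau$, on a Hilbert space $\mathcal H$ of holomorphic functions $D\to V$. This space contains the constants $v\in V$, and $\langle v,f\rangle=\langle v,f(0)\rangle_V$. Its $K$-finite vectors form the $\mathfrak g$-module $\mathcal P_0$ generated by $V$ inside the space $\mathcal P$ of $V$-valued polynomials. An invariant Hermitian form on $\mathcal P_0$ is determined by its restriction to $V$. We fix such a representation.

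**Definition 3.** Put $L_c=-\tau(H_c)$ and $L_l=L_{e_l}$.

* The *lowest weight* $\lambda$ is the least eigenvalue of $L_1$.
* The integer $q$ is the largest $j$ such that $L_{c_j}=L_1+\dots+L_j$ has the eigenvalue $j\lambda$.
* $V_j$ is the lowest eigenspace of $L_{c_j}$, and $P_j$ is the projection onto it. In particular $P_0=I$.
* The *creation tuple* $a^*$ consists of the multiplications by $z_1,\dots,z_d$ on $\mathcal H$.

As in [3, 4], subnormality of $a^*$ is understood to include boundedness. Note that $L_{e'}\ge\lambda$ for every minimal tripotent $e'$, by (Z3).

**Lemma 4.** Let $c=c_j$. The eigenvalues of $\operatorname{ad}H_c$ on $\mathfrak k_{\mathbb C}$ lie in $\{0,\pm1\}$, and the eigenspace for $1$ is the abelian algebra $\mathfrak k_+=c\Box Z_1(c)$. The joint kernel of $\tau(\mathfrak k_+)$ is $V_j$.

**Proof.** Let $[H_c,B]=nB$ with $n>0$ and $B\ne0$. Then $Bc=0$, so (Z1) gives $nB=c\Box B^*c$. Here $B^*c\in Z_{2-n}(c)$, so $n=1$. Conversely, $c\Box Z_1(c)$ has eigenvalue $1$ by (Z1). Negative eigenvalues are treated by taking adjoints.

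Since $\tau(\mathfrak k_+)$ lowers $L_c$, its joint kernel is $L_c$-invariant and contains $V_j$. By irreducibility and the Poincaré–Birkhoff–Witt theorem, an eigenvector of $L_c$ in this kernel generates $V$ under operators that do not lower $L_c$. Hence it lies in $V_j$. □

## 4. Subnormality and covariant measure

In this section we prove the criterion (1). The reduction to quasi-invariant measures follows the scalar case [3, 4].

**Definition 5.** Let $\mu$ be a finite measure on $\overline D$ with values in the non-negative operators on $V$. It is *covariant* if (3) preserves $\|f\|_\mu^2=\int\langle f,d\mu\,f\rangle$ for all continuous $f:\overline D\to V$.

**Lemma 6.** The tuple $a^*$ is subnormal if and only if there is a non-zero covariant measure $\mu$. In that case $\mu$ is unique once it is normalized by $\mu(\overline D)=I$, and $\mathcal H$ is the closure of $\mathcal P$ in $\mathcal K:=L^2(\mu)$. Multiplication by $z$ on $\mathcal K$ is the minimal normal extension, and the inclusion $\mathcal H\subset\mathcal K$ intertwines the actions (3).

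**Proof.** Let $E$ be the spectral measure of a normal extension, and let $\mu$ be its compression to $V$. Then $\mathcal P\subset\mathcal H$, and $\|f\|=\|f\|_\mu$ on $\mathcal P$. The support of $\mu$ is compact because $a^*$ is bounded.

For $\xi\in\mathfrak g$ put $\mathcal L_\xi f=\partial_\xi f-\tau(\xi')f$, where $\partial_\xi$ is the real directional derivative. By unitarity of $\pi$,
$$\langle\mathcal L_\xi f,f'\rangle_\mu+\langle f,\mathcal L_\xi f'\rangle_\mu=0\qquad(f,f'\in\mathcal P).$$
An antiholomorphic scalar factor can be moved to the other argument. So, by the Leibniz rule, the identity holds for polynomials in $z,\bar z$, and by approximation for $C^1$ functions.

For small $|t|$ the flow of $\xi$ is defined near the support. The identity then shows that $\|\pi(\exp t\xi)^{-1}f\|_\mu$ is constant in $t$. Hence the support is invariant under the flow, for small $t$ and by iteration for all $t$. A point $\sum s_le_l$ with $s_1>1$ escapes to infinity under the backward flow of $\xi_{e_1}$, because $\dot s_1=1-s_1^2$. Therefore the support lies in $\overline D$, and $\mu$ is covariant.

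Conversely, let $\mu\ne0$ be covariant. By Schur's lemma we may assume $\mu(\overline D)=I$. Then $\langle\cdot,\cdot\rangle_\mu$ is an invariant semidefinite form on $\mathcal P$, and different degrees are orthogonal. The algebra $\mathfrak g_{\mathbb C}$ contains the constant vector fields, so every non-zero submodule of $\mathcal P$ contains a non-zero constant. Consequently the null space of the form and the orthogonal complement of $\mathcal P_0$ both vanish.

Thus $\mathcal P_0=\mathcal P$, and the form is the inner product of $\mathcal H$. This gives the normal extension. Minimality and the uniqueness of $\mu$ follow from the Stone–Weierstrass theorem.

Finally, a function continuous on $\overline D$ and holomorphic in $D$ is a uniform limit of polynomials. It therefore belongs to $\mathcal H$ and is embedded in $\mathcal K$ as itself. Such functions form a dense $G$-invariant subspace, so the inclusion intertwines. □

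**Lemma 7.** The orbit $\mathcal O_0$ carries a non-zero covariant measure if and only if $\lambda>p-1$. For $j\ge1$, the orbit $\mathcal O_j$ carries one if and only if $\lambda=\lambda_j$ and $j\le q$. Up to a constant, its density with respect to (2) satisfies

$$\varrho\Big(c_j+\sum_{l>j}s_le_l\Big)=\prod_{l>j}(1-s_l^2)^{L_l-p}\,P_j . \tag{4}$$

**Proof.** Write $c=c_j$. A covariant measure on an orbit equals its average against a test function on $G$, so it has a smooth density $\varrho$. Covariance means

$$\operatorname{Jac}(g,z)\;\tau(J(g,z))^*\,\varrho(gz)\,\tau(J(g,z))=\varrho(z), \tag{5}$$

where $\operatorname{Jac}$ is the Jacobian along the orbit. Apart from finiteness, we must therefore find a non-zero $R=\varrho(c)\ge0$ that satisfies (5) on the stabilizer $G_c$. For $j=0$ this says that $R$ is scalar.

Let $j\ge1$. The infinitesimal condition is

$$\tau(B)^*R+R\,\tau(B)+\operatorname{tr}_{\mathbb R}(B|_{\mathcal T})\,R=0,\qquad B=\xi'(c), \tag{6}$$

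for all $\xi\in\mathfrak g$ with $\xi(c)=0$. By Lemma 4, $\mathfrak kc$ has no component in $Z_0(c)$. Hence these $\xi$ are spanned by the following fields, where $x\in X_c$ and $v\in Z_1(c)$.

| | $\xi$ | $B=\xi'(c)$ |
|---|---|---|
| (a) | $B\in\mathfrak k$ with $Bc=0$ | $B$ |
| (b) | $\xi_x$ | $-x\Box c$ |
| (c) | $\xi_v+c\Box v-v\Box c$ | $-v\Box c$ |
| (d) | $\xi_{ix}-i\,x\Box c$ | $0$ |

By (Z3), for a minimal idempotent $e'$ of $X_c$ we have

$$\operatorname{tr}_{\mathbb R}(H_{e'}|_{\mathcal T})=2p-2-\alpha(j-1)=2\lambda_j. \tag{7}$$

*Necessity.* Case (b) with $x=e_l$, $l\le j$, gives $L_lR+RL_l=2\lambda_jR$. Since $R\ge0$, it kills every eigenvector of $L_l$ whose eigenvalue is not $\lambda_j$. So $L_1=\dots=L_j=\lambda_j$ on the range $V'$ of $R$.

By (6), $V'$ is invariant under every $\tau(B)^*$. Cases (b) and (c) then show that it is invariant under $\tau(c\Box v)$ for all $v\in Z$. For $v\in Z_1(e_1)$ write
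$$c\Box v=e_1\Box v+(c-e_1)\Box v .$$
The first term lowers $L_1$ by one and the second raises it by one. As $L_1$ is scalar on $V'$, both terms annihilate $V'$. Lemma 4 for $e_1$ now gives $V'\subset V_1$. Hence $\lambda=\lambda_j$ and $j\le q$.

*Sufficiency.* Assume $\lambda=\lambda_j$ and $j\le q$, so that $L_c=j\lambda$ on $V_j$. Take $R=P_j$.

The group $K_c=K\cap G_c$ is isometric and commutes with $H_c$, so it satisfies (5). In case (c), $B$ is nilpotent and $\tau(B)$ raises $L_c$, so $P_j\tau(B)=0$ and (6) holds. In case (b), write $x=\sum x_le_l'$ as in (Z3). The $j$ operators $L_{e'_l}\ge\lambda$ have sum $L_c$, so each equals $\lambda$ on $V_j$. Then (6) follows from (7).

The inclusions $K\subset G$ and $Kc\subset\mathcal O_j$ are homotopy equivalences. Hence $K_c$ meets every component of $G_c$, and (5) holds on all of $G_c$.

*Finiteness.* Let $j\ge0$, $g=\exp\sum_{l>j}t_l\xi_{e_l}$ and $s_l=\tanh t_l$. Then
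$$gc=c+\sum_{l>j}s_le_l,\qquad J(g,c)=\prod_{l>j}(1-s_l^2)^{H_{e_l}/2},\qquad \operatorname{Jac}(g,c)=\prod_{l>j}(1-s_l^2)^p .$$
This gives (4). In the integral of $\operatorname{tr}\varrho$ against (2), each exponent of $1-s_l^2$ is at least $\lambda-p+\alpha j$.

For $1\le j<r$ this number is $-1+\alpha(j+1)/2>-1$, and for $j=r$ the orbit is compact. For $j=0$ the integral converges if $\lambda>p-1$. Otherwise it diverges at $s_1=1$, because the exponent $\lambda-p$ occurs. □

The restriction of a covariant measure to an orbit is covariant. Lemmas 6 and 7 therefore give the following theorem.

**Theorem 8.** The creation tuple $a^*$ is subnormal if and only if (1) holds. The measure $\mu$ is concentrated on $D$ when $\lambda>p-1$, and on $\mathcal O_j$ when $\lambda=\lambda_j$.

**Remark 2.** The range $\lambda>p-1$ is Harish-Chandra's holomorphic discrete series. For $\mathfrak{su}(1,1)$ we have $p=2$ and $q=1$, so (1) reads $\lambda\ge1$.

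## 5. Concrete representations

### 5.1. Representation associated with the Siegel domain

In this subsection we assume (1). Put $e=c_r$, $X=X_e$ and $W=Z_1(e)$. Write points of $Z$ as $u+w$, with $u=x+iy\in X+iX$ and $w\in W$. Let $\Omega$, $\Delta$ and $(x|y)=\operatorname{tr}(xy)$ be the cone, the determinant and the trace form of $X$. The Cayley transform [10] is
$$\gamma(u+w)=i(e+u)(e-u)^{-1}+i\sqrt2\,\{(e-u)^{-1},e,w\}.$$
It maps $D$ onto the Siegel domain
$$\mathcal S=\{u+w:\ y-\tfrac12\{w,w,e\}\in\Omega\}.$$
Its components are polynomials divided by $\delta(z)=\Delta(e-u)$. It is a homeomorphism from $\overline D\setminus\{\delta=0\}$ onto $\overline{\mathcal S}$, and its derivative lifts to $K_{\mathbb C}$.

We define $A_l^*$ as multiplication by $-\gamma_l$ on the domain $\{f\in\mathcal H:\gamma_lf\in\mathcal H\}$. The sign agrees with [1].

**Lemma 9.** The set $\{\delta=0\}$ is $\mu$-null. The tuple $A^*$ is subnormal, and multiplication by $-\gamma$ on $\mathcal K$ is a minimal normal extension of it.

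**Proof.** For $z\in\overline D$ we have $\delta(tz)=\prod_{l=1}^r(1-t\omega_l)$ with $|\omega_l|\le1$, since $\delta$ has no zero in $D$. So $\delta(e^{i\theta}z)$ vanishes for finitely many $e^{i\theta}$. The rotation invariance of $\mu$ gives the first claim.

For $0<t<1$, the functions $\phi_t(z)=\delta(z)/\delta(tz)$ and $\gamma_l\phi_t$ are holomorphic near $\overline D$. Hence they multiply $\mathcal H$ into itself. Also $|\phi_t|\le2^r$, and $\phi_t\to1$ almost everywhere as $t\to1$. It follows that $A_l^*$ is densely defined.

If $f\in\mathcal H$ and $\gamma_lf\in L^2(\mu)$, then $\gamma_lf=\lim\gamma_l\phi_tf$ lies in $\mathcal H$. Conversely, suppose $\gamma_lf=f'\in\mathcal H$ on $D$. Then $(\delta\gamma_l)f=\delta f'$ holds in $L^2(\mu)$, so $\gamma_lf=f'$ there. Minimality follows from Lemma 6, since $\gamma$ is injective. □

We transport functions to $\overline{\mathcal S}$ by
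$$f\mapsto\Theta^{-1}\cdot(f\circ\gamma^{-1}),\qquad\Theta(\zeta)=\tau(J(\gamma^{-1},\zeta)).$$
The functions $\Theta^{\pm1}$ are polynomials in $w$, with coefficients that are holomorphic and of polynomial growth on the closed tube $X+i\overline\Omega$. To see this, note that
$$\gamma^{-1}(u+w)=(u-ie)(u+ie)^{-1}+\sqrt2\,\{(u+ie)^{-1},e,w\}.$$
Hence $J(\gamma^{-1},u+w)=\exp(N)\,J(\gamma^{-1},u)$, where $N$ is linear in $w$ and $[H_e,N]=-N$. Thus $\tau(N)$ is nilpotent. The growth bound holds because $|\Delta(u+ie)|\ge1$ on the closed tube, and because $\|\tau(\kappa)\|$ is bounded by a power of $\max(\|\kappa\|,\|\kappa^{-1}\|)$ for $\kappa\in K_{\mathbb C}$.

The group $\gamma G\gamma^{-1}$ contains the translations by $X$. The transported measure is invariant under them, so it has the form $dx\otimes\nu$, with an operator-valued measure $\nu$ on $iX\oplus W$. Thus
$$\mathcal K=L^2(X)\otimes L^2(\nu).$$

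The group $\gamma G\gamma^{-1}$ also contains the *triangular group* $\Gamma$, which consists of linear maps preserving $X$ and $W$. It acts by $\pi(h)f=\tau(h)\,f\circ h^{-1}$. Therefore
$$\sigma(h)\varphi=\det(h|_X)^{1/2}\,\tau(h)\,\varphi\circ h^{-1}$$
is a unitary representation of $\Gamma$ on $L^2(\nu)$.

For $\epsilon\in\{\pm1\}^r$ put $e_\epsilon=\sum\epsilon_le_l$. By the Gauss decomposition [11, chapter VI], every element of $X$ with non-zero principal minors is uniquely $h^*e_\epsilon$ with $h\in\Gamma$. In particular each $\xi\in\Omega$ is $h_\xi^*e$ for a unique $h_\xi\in\Gamma$.

The Lie algebra of $\Gamma^*$ is spanned by the $H_{e_l}$ and the $x\Box e_l$, where $x\in X\cap Z_1(e_l)\cap Z_1(e_{l'})$ and $l<l'$. These send $e_\epsilon$ to $2\epsilon_le_l$ and $\epsilon_lx$. So the absolute Jacobian of $h\mapsto h^*e_\epsilon$ does not depend on $\epsilon$, and $\xi\mapsto h_\xi^*e_\epsilon$ preserves Lebesgue measure.

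Regard $\epsilon$ as labelling a basis of $(\mathbb C^2)^{\otimes r}$, with $|{\uparrow}\rangle$ for $+1$. Let $\hat f$ be the unitary Fourier transform in $x$, with kernel $e^{-i(x|\xi)}$. Then

$$(Uf)(\xi,\epsilon)=\sigma(h_\xi)\,\hat f(h_\xi^*e_\epsilon) \tag{8}$$

defines a unitary map $U:\mathcal K\to L^2(\Omega)\otimes L^2(\nu)\otimes(\mathbb C^2)^{\otimes r}$. Since $h_{h^*\xi}=h_\xi h$, we have

$$(U\pi(h)f)(\xi,\epsilon)=\det(h|_X)^{1/2}\,(Uf)(h^*\xi,\epsilon). \tag{9}$$

The next lemma is a Paley–Wiener theorem of the kind used in [8].

**Lemma 10.** The functions $e^{-\operatorname{tr}y}\varphi(w)$, with $\varphi$ a $V$-valued polynomial on $W$, belong to $L^2(\nu)$. If $\mathcal F$ is their closure, then
$$U\mathcal H=L^2(\Omega)\otimes\mathcal F\otimes|{\uparrow}\rangle^{\otimes r}.$$

**Proof.** Let $\mathcal A$ consist of the functions $\phi(u)$ that are continuous and rapidly decreasing on the closed tube and holomorphic inside it. Let $\mathcal E$ be the span of the products $\phi(u)\varphi(w)$.

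On $\overline{\mathcal S}$ we have $|w|^2\le C|u|$. So an element of $\mathcal E$, transported back, is continuous on $\overline D$ and holomorphic in $D$. Hence $\mathcal E\subset\mathcal H$. If $f$ is a transported polynomial and $\phi\in\mathcal A$ has $\phi(0)=1$, then $\phi(u/n)f\in\mathcal E$ tends to $f$ by dominated convergence. Thus $\mathcal E$ is dense in $\mathcal H$.

By Cauchy's theorem, the Fourier transform of $\phi(x+iy)$ is $g(\xi)e^{-(y|\xi)}$ for some function $g$. It is bounded in $y\in\overline\Omega$, so $g$ vanishes outside $\overline\Omega$. Every $g\in C_c^\infty(\Omega)$ occurs in this way.

By Plancherel's theorem, the functions $e^{-(y|\xi)}\varphi(w)$ lie in $L^2(\nu)$ for almost every $\xi\in\Omega$. The operator $\sigma(h_\xi)$ maps the space of these functions onto the space of the $e^{-\operatorname{tr}y}\varphi(w)$. This proves the first claim and the inclusion "$\subset$".

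Now let $F\in L^2(\Omega;\mathcal F)$ be orthogonal to $U\mathcal E$. Vary $g$, and let $\varphi$ run through a countable basis. We find $F(\xi)\perp\mathcal F$ almost everywhere, so $F=0$. □

### 5.2. Representation associated with multimode squeezed states

For $\mathfrak{sp}(2m,\mathbb R)$, the space $X$ consists of the real symmetric $m\times m$ matrices. We have $W=0$, $r=m$, $\alpha=1$ and $p=m+1$. This algebra acts on $n$ copies of an $m$-mode system, $L^2(\mathbb R^m)^{\otimes n}$, by the quadratic Hamiltonians summed over the copies.

By Kashiwara and Vergne [12], the irreducible components are labelled by the Young diagrams $\omega$ with at most $m$ rows whose first two column lengths satisfy $\ell+\ell'\le n$. The joint eigenvalues of $(L_1,\dots,L_m)$ are the weights of the $\mathfrak u(m)$-module with highest weight $(\omega_l+n/2)_l$. The empty diagram gives the closed span of the $n$-th tensor powers of the squeezed vacua.

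**Corollary 11.** On the component $\omega$, the tuple $a^*$ is subnormal if and only if $\ell=m$ or $n\ge m+\ell+1$.

**Proof.** Here $\lambda=\omega_m+n/2$, and $q$ is the number of indices $l$ with $\omega_l=\omega_m$. As $2\lambda$ is an integer, (1) reads $2\lambda\ge2m+1-q$.

If $\omega_m=0$, then $q=m-\ell$, which gives the stated bound. If $\omega_m=1$, then $q=m-\ell'$ and $n\ge m+\ell'$, so the condition holds. If $\omega_m\ge2$, it holds because $n\ge2m$. □

## 6. Construction of covariant compound-system-type normal extensions

### 6.1. Covariance under the triangular group

Assume (1), and identify $\mathcal H$ with $L^2(\Omega)\otimes\mathcal F$ by Lemma 10. Fix a unit vector $\psi_0\in\mathcal F$, and put
$$\mathcal H'=L^2(\nu)\otimes(\mathbb C^2)^{\otimes r},\qquad\psi=\psi_0\otimes|{\uparrow}\rangle^{\otimes r}.$$
Let $\Sigma$ be the unitary operator on $\mathcal F\otimes L^2(\nu)$ that exchanges the factors of $\mathcal F\otimes\mathcal F$ and is the identity on $\mathcal F\otimes\mathcal F^\perp$. Let $M$ be multiplication by $-(x+iy+w)$ on $\mathcal K$.

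**Theorem 12.** Put $T=\Sigma\,(UMU^*\otimes I_{\mathcal F})\,\Sigma$, where $UMU^*$ acts on $L^2(\Omega)\otimes\mathcal H'$. Then $(\mathcal H',T,\psi)$ is a compound-system-type normal extension of $A^*$, and $(\mathcal H',\gamma^{-1}(-T),\psi)$ is one of $a^*$. Both are $\Gamma$-covariant, with $\Gamma$ acting trivially on $\mathcal H'$.

**Proof.** For $f\in\mathcal H$, the vector $\Sigma(f\otimes\psi)$ is $Uf\otimes\psi_0$, with $\psi_0$ in the factor $\mathcal F$. So the unitary map
$$(U^*\otimes I)\Sigma:\ \mathcal H\otimes\mathcal H'\to\mathcal K\otimes\mathcal F$$
sends $f\otimes\psi$ to $f\otimes\psi_0$, and it carries $T$ to $M\otimes I$. Lemmas 9 and 6 give the two extensions, including their domains.

By (9), $\Gamma$ acts only on the factor $L^2(\Omega)$, both in $\mathcal H$ and in $U\mathcal K$. This action commutes with $\Sigma$. Hence the same unitary map carries $\pi(h)\otimes I_{\mathcal H'}$ to $\pi(h)\otimes I_{\mathcal F}$. The spectral measure of $M\otimes I$ is covariant under the latter. □

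**Corollary 13.** Suppose that $\dim V=1$ and $W=0$, and put $s=\lambda-d/r$. Then $\Sigma=I$ and the extension is minimal. Up to constants, $\psi_0=e^{-\operatorname{tr}y}$, and $\nu$ is the Riesz measure with Laplace transform $\Delta(\xi)^{-s}$.

**Proof.** Here $\dim\mathcal F=1$, which gives all the claims except the last. We have $\det(h_\xi|_X)=\Delta(\xi)^{d/r}$ and $\tau(h_\xi)=\Delta(\xi)^{-\lambda/2}$. Therefore
$$\sigma(h_\xi)e^{-(y|\xi)}=\Delta(\xi)^{-s/2}e^{-\operatorname{tr}y}.$$
Taking norms gives $\int e^{-2(y|\xi)}d\nu=C\Delta(\xi)^{-s}$. □

**Remark 3.** For $\mathfrak{su}(1,1)$, formula (8) gives
$$T=-i\epsilon\Big(\partial_\xi+\frac{y\partial_y+s/2}{\xi}\Big)-i\,\frac y\xi ,$$
with the two half-lines $\epsilon=\pm1$ joined at $\xi=0$. The cases $s=0$ and $s>0$ are the two theorems of [1, section 6].

Now take $n\ge m+1$ copies of an $m$-mode squeezed vacuum. Then $2s=n-m-1$, and $\nu$ is proportional to the image of Lebesgue measure on the $2s\times m$ matrices under $Y\mapsto Y^{\mathsf T}Y/2$. So the ancillary state is the vacuum of $n-m-1$ further copies, together with $m$ qubits. For $n>2m$, the resulting measurement is the coherent-state POVM used for Gaussian tomography in [13, 14].

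### 6.2. Covariance under the whole group: the case $\lambda>p-1$

For $r=1$, the domain $D$ is the unit ball and $\mathfrak g=\mathfrak{su}(d,1)$. The *Dirichlet space* $\mathcal D$ consists of holomorphic functions modulo constants. Its reproducing kernel, on representatives vanishing at $0$, is $-\log(1-\sum z_l\bar z'_l)$. The group $G$ acts unitarily on $\mathcal D$ by composition (Zhu [15]). We write $\overline{\mathcal D}$ for the complex conjugate space.

**Theorem 14.** If $\lambda>p-1$, then $a^*$ has a $G$-covariant compound-system-type normal extension. If moreover $r=1$, there is a minimal one with $\mathcal H'=\mathbb C\psi\oplus\overline{\mathcal D}$, for every $\tau$.

**Proof.** Let $Z(G)$ be the centre of $G$. Let $\mathcal R$ be the representation of $G$ induced from the character by which $Z(G)$ acts on $\mathcal H$. Take $\mathcal H'=\mathbb C\psi\oplus L^2(G/Z(G))$.

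The map $F(g)\mapsto\pi(g)^{-1}F(g)$ identifies $\mathcal H\otimes L^2(G/Z(G))$ with the sum $\mathcal R^\infty$ of countably many copies of $\mathcal R$. This is Fell's absorption principle. By (5), the map $f\mapsto\tau(J(g,0))^{-1}f(g0)$ embeds $\mathcal K$ in $\mathcal R\otimes V$. Hence $\mathcal R^\infty$ contains infinitely many copies of $\mathcal K\ominus\mathcal H$, and
$$\mathcal H\otimes\mathcal H'\cong\mathcal H\oplus\mathcal R^\infty\cong\mathcal K\oplus\mathcal R^\infty$$
by an equivalence that sends $f\otimes\psi$ to $f$. Multiplication by $z$ on $\mathcal K$ and by $g0$ on $\mathcal R^\infty$ is the required covariant normal tuple.

Now let $r=1$, and let $P$ be the projection of $\mathcal K$ onto $\mathcal H$. For $V$-valued $f$ and scalar $\phi$, both holomorphic near $\overline D$, put
$$C(f\otimes\bar\phi)=(I-P)(\bar\phi f).$$
This vanishes for constant $\phi$. So $C$ is a densely defined intertwining operator from $\mathcal H\otimes\overline{\mathcal D}$ to $\mathcal K\ominus\mathcal H$. Its range is dense by the Stone–Weierstrass theorem.

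Regard $\Phi\in\mathcal H\otimes\overline{\mathcal D}$ as a function $\Phi(z,z')$, holomorphic in $z$ and antiholomorphic in $z'$, with $\Phi(z,0)=0$. Norm convergence of such functions implies locally uniform convergence. The density of $\mu$ is continuous and positive definite on $D$. Therefore every pair $(\Phi,F)$ in the closure of the graph of $C$ satisfies
$$\frac{\partial F}{\partial\bar z_l}(z)=\frac{\partial\Phi}{\partial\bar z'_l}(z,z)$$
in the sense of distributions.

If $\Phi=0$, then $F$ is holomorphic. By the rotation invariance of $\mu$, its homogeneous expansion converges in $\mathcal K$, so $F\in\mathcal H$. Since also $F\perp\mathcal H$, we get $F=0$.

If $F=0$, each $\partial\Phi/\partial\bar z_l'$ vanishes on the diagonal and hence identically. So $\Phi=0$.

Thus $C$ is closable, and its closure is injective with dense range. The partial isometry $C_0$ in its polar decomposition is therefore a unitary intertwiner. Consequently
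$$I\oplus C_0:\ \mathcal H\otimes(\mathbb C\psi\oplus\overline{\mathcal D})\to\mathcal K$$
is a unitary intertwiner that sends $f\otimes\psi$ to $f$. Pulling back multiplication by $z$ gives the extension. □

**Remark 4.** Restriction to the diagonal is a standard tool for such tensor products; see Repka [16]. The link between the Hankel operators $(I-P)\bar\phi$ and the Dirichlet space of the disc is due to Arazy, Fisher and Peetre [17].

### 6.3. Covariance under the whole group: the cases $\lambda=\lambda_j$

Let $\lambda=\lambda_j$ with $1\le j\le q$. Put $c=c_j$, $\rho=j\lambda$ and $g_t=\exp(t\xi_c)$. We show that matrix coefficients of $\mathcal K$ cannot all decay faster than $e^{-\rho t}$, whereas an ancillary representation without invariant vectors forces faster decay.

From (3), with $s=\tanh t$,

$$(\pi(kg_{-t})^{-1}f)(0)=(\cosh t)^{-L_c}\,\tau(k)^{-1}f(-s\,kc). \tag{10}$$

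**Lemma 15.** There is a constant $C$ such that
$$e^{2\rho t}\int_K\|(\pi(kg_{-t})^{-1}f)(0)\|^2\,dk\le C\|f\|^2\qquad(f\in\mathcal H,\ t\ge1).$$

**Proof.** We may assume $f\in\mathcal P$. All constants below are independent of $f$ and $t$.

*Step 1.* For $\zeta\in Z_0(c)$ put
$$I(\zeta)=\int_K\|P_j\tau(k)^{-1}f(k(c+\zeta))\|^2\,dk .$$
The elements $\exp i\theta(2-H_c)$ of $K$ fix $c$, rotate $\zeta$, and commute with $P_j$ under $\tau$. So $I$ is rotation invariant, and subharmonicity gives $I(0)\le I(\zeta)$. Integrating with (2) and (4), we get $I(0)\le C\|f\|^2$.

*Step 2.* The function $F(k)=P_j\tau(k)^{-1}f(kc)$ extends holomorphically to $K_{\mathbb C}$. It is a finite sum of matrix coefficients of irreducible $K$-modules contained in $\mathcal P$.

Let $\kappa\in K_{\mathbb C}$ act on $Z$ as a contraction. The operator $f\mapsto\tau(\kappa)^{-1}f\circ\kappa$ has norm at most $\|\tau(\kappa)^{-1}\|$ for the Fock inner product. The same bound therefore holds on each of those irreducible modules. Schur orthogonality gives

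$$\int_K\|F(k\kappa)\|^2dk\le\|\tau(\kappa)^{-1}\|^2\,I(0). \tag{11}$$

*Step 3.* Let $B\in\mathfrak k_+$ be small. Write $z=z_2+z'$ with $z_2\in Z_2(c)$ and $z'\perp Z_2(c)$. Since $Bz_2=0$,
$$|e^Be^{H_c-2}z|^2\le|z_2|^2+C\|B\|\,|z_2|\,|z'|+\tfrac12|z'|^2\le(1+C'\|B\|^2)\,|z|^2 .$$
Also $s^2\le1-e^{-2t}$. Hence there is $\varepsilon>0$ such that
$$\kappa=s\,\exp(e^{-t}b)\,\exp(H_c-2)$$
is a contraction for all $t\ge1$ and all $b\in\mathfrak k_+$ with $\|b\|\le\varepsilon$. These $\kappa$ lie in a compact subset of $K_{\mathbb C}$, and $\kappa c=sc$.

The operator $\tau(b)$ lowers $L_c$ by one, and $L_c=\rho$ on $V_j$. So, up to a scalar factor bounded above and below, $F(k\kappa)$ equals
$$P_j\,e^{-\tau(b)}\,\eta_t(k),\qquad\eta_t(k):=e^{-t(L_c-\rho)}\tau(k)^{-1}f(s\,kc).$$

*Step 4.* The common kernel of the maps $P_je^{-\tau(b)}$, $\|b\|\le\varepsilon$, is invariant under the commuting nilpotent operators $\tau(\mathfrak k_+)$. If it were non-zero, it would contain a non-zero vector of $V_j$ by Lemma 4. This is impossible, as $b=0$ shows.

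Thus finitely many of these maps separate the points of $V$, and (11) yields $\int_K\|\eta_t\|^2dk\le C\|f\|^2$. The lemma follows from (10), because $(e^t/\cosh t)^{L_c}$ is bounded and $-1$ lies in the image of $K$. □

The next lemma is a variant of Langlands' limit formula for induced representations; see [19, chapter VII].

**Lemma 16.** Let $\Psi\in\mathcal K$ be a smooth vector. Suppose that, for all $\Phi\in\mathcal K$ and $k'\in K$,

$$\lim_{t\to\infty}e^{2\rho t}\int_K|\langle\Phi,\pi(kg_{-t}k')\Psi\rangle|^2\,dk=0 . \tag{12}$$

Then $\Psi=0$.

**Proof.** Put $\Psi^\#(g)=P_j\tau(J(g,c))^{-1}\Psi(gc)$. By (5), $\|\Psi^\#(g)\|^2$ is proportional to $\operatorname{Jac}(g,c)\,\langle\Psi,\varrho\Psi\rangle(gc)$. So $\#$ maps $\mathcal K$ continuously and injectively into $L^2_{\rm loc}(G;V_j)$, and it turns $\pi$ into left translation. By Sobolev's lemma, $\Psi^\#$ is smooth. Its zero set is right $G_c$-invariant. Since $J(g_t,c)=e^{-tH_c}$, we have
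$$\Psi^\#(gg_t)=e^{-\rho t}\,\Psi^\#(g).$$

Write $\mathfrak g=\mathfrak q\oplus\mathfrak n$, where $\operatorname{Ad}(g_t)$ has the eigenvalues $e^{nt}$ with $n\le0$ on $\mathfrak q$ and $n>0$ on $\mathfrak n$. An eigenvector $\xi\in\mathfrak n$ satisfies $e^{nt}\xi(c)=e^{-tH_c}\xi(c)$, so $\xi(c)=0$. Similarly $[H_c,\xi'(c)]=-n\,\xi'(c)$, so $P_j\tau(\xi'(c))=0$. Hence $\Psi^\#$ is right invariant under $\exp\mathfrak n$.

Put $\Psi_t=e^{\rho t}\pi(g_{-t})\Psi$. Let $g^0=\exp\sum_{l>j}t_l\xi_{e_l}$, which commutes with $g_t$. For $\xi\in\mathfrak q$ and $\eta\in\mathfrak n$,
$$\Psi_t^\#(g^0\exp\xi\,\exp\eta)=\Psi^\#\big(g^0\exp(\operatorname{Ad}(g_t)\xi)\big).$$
So the functions $\Psi_t^\#$, $t\ge0$, are equicontinuous at $g^0$, with the common value $v_0=\Psi^\#(g^0)$.

Suppose $v_0\ne0$. Take a continuous $\chi\ge0$ of integral one, supported close to $g^0$. Define $\Phi\in\mathcal K$ by
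$$\langle\Phi,\Psi'\rangle=\int\chi(g)\,\langle v_0,\Psi'^\#(g)\rangle\,dg\qquad(\Psi'\in\mathcal K).$$
Then $|\langle\Phi,\pi(k)\Psi_t\rangle|\ge\|v_0\|^2/2$ for all $t\ge0$ and all $k$ in a fixed neighbourhood of the identity. This contradicts (12).

Applying the same argument to $\pi(k')\Psi$, we find $\Psi^\#(kg^0)=0$ for all $k$ and $g^0$. The points $kg^0c$ exhaust $\mathcal O_j$, so $\Psi=0$. □

**Theorem 17.** If $\lambda\le p-1$, then $a^*$ has no $G$-covariant compound-system-type normal extension, even when it is subnormal.

**Proof.** By Theorem 8 we may assume $\lambda=\lambda_j$ with $j\le q$. Let $(\mathcal H',T,\psi)$ be $G$-covariant. For $\varphi\in C(\overline D)$ and $f\in\mathcal H$, put
$$\iota(\varphi f)=\varphi(T)(f\otimes\psi).$$
By the uniqueness of $\mu$, this defines an isometry $\iota:\mathcal K\to\mathcal H\otimes\mathcal H'$. It intertwines by covariance.

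The centre acts on $\mathcal K$ and on $\mathcal H$ by the same character. So the range of $\iota$ lies in $\mathcal H\otimes(\mathcal H_0'\oplus\mathcal H'')$. Here $\mathcal H_0'$ consists of the $G$-invariant vectors, and $\mathcal H''$ is a representation of $G/Z(G)$ without invariant vectors. By the Howe–Moore theorem [18], the matrix coefficients of $\mathcal H''$ vanish at infinity on $G/Z(G)$.

Fix $v\in V$ and a smooth vector $\psi'\in\mathcal H''$. For $\Xi\in\mathcal H\otimes\mathcal H''$ put
$$N_t(\Xi)^2=e^{2\rho t}\int_K|\langle\Xi,(\pi\otimes\pi')(kg_{-t})(v\otimes\psi')\rangle|^2\,dk .$$
Expand $\Xi$ in an orthonormal basis of $\mathcal H''$. The Schwarz inequality and Lemma 15 then give $N_t(\Xi)\le C\|\Xi\|$ for $t\ge1$.

Let $\Xi=f\otimes\psi''$ with $f\in\mathcal P$. By (10), $e^{\rho t}\langle f,\pi(kg_{-t})v\rangle$ is bounded. The other factor $\langle\psi'',\pi'(kg_{-t})\psi'\rangle$ tends to zero uniformly in $k$. Hence $N_t(\Xi)\to0$ for such $\Xi$, and by the uniform bound for every $\Xi$.

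The same holds with $v\otimes\psi'$ replaced by its translates under $K$. Therefore the smooth vector $\Psi=\iota^*(v\otimes\psi')$ satisfies (12), and Lemma 16 gives $\Psi=0$. The $G$-translates of $V\otimes\mathcal H''$ span $\mathcal H\otimes\mathcal H''$. So $\iota\mathcal K\subset\mathcal H\otimes\mathcal H_0'$, and $\mathcal K$ is a multiple of $\mathcal H$.

Under the rotations $z\mapsto e^{i\theta}z$, only non-negative degrees occur in $\mathcal H$. But $\mathcal K$ contains a non-zero vector $\bar z_lv$ of degree $-1$. This is a contradiction. □

## 7. Conclusions

For every simple Lie algebra of Hermitian type, the irreducible unitary lowest-weight representations fall into three classes.

| Lowest weight | $a^*$ subnormal | $\Gamma$-covariant extension | $G$-covariant extension |
|---|---|---|---|
| $\lambda>p-1$ | yes | yes | yes |
| $\lambda=\lambda_j$, $1\le j\le q$ | yes | yes | no |
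| otherwise | no | no | no |

In the first two classes the unbounded tuple $A^*$ is subnormal as well, and Theorem 12 gives its extension explicitly.

Two questions are not settled here. We have proved the necessity of (1) for the bounded tuple $a^*$ only, not for $A^*$. Also, we do not know whether a $G$-covariant extension can be minimal when $r\ge2$.
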